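# Anomalous electron trapping by arbitrary planar magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bentosela, Cavalcanti, Exner and Zagrebnov showed that a nonzero compactly supported magnetic field of flux $F\ge0$ gives a planar electron with $g>2$ at least $1+[F]$ bound states. We prove a lower bound that needs no decay, integrability, sign or symmetry assumption and depends only on the flux through concentric discs. It is the exact count for $g$ near $2$, unless the count is infinite for every $g>2$. In particular, every nonzero locally regular field produces negative spectrum for at least one spin orientation. For integer flux, the bound $1+[F]$ holds whenever the flux outside radius $r$ is eventually at most $c/\log r$ with $c<(g+\sqrt{g^2-4})/4$. This constant is sharp.

## 1. Introduction

### 1.1 Setting

Identify $\mathbb R^2$ with $\mathbb C$, and write $\|\cdot\|$ for the $L^2(\mathbb R^2)$ norm. Let $\phi$ be a real function with
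$$
\phi\in H^1_{\rm loc}(\mathbb R^2),\qquad e^{-\phi}\in H^1_{\rm loc}(\mathbb R^2). \tag{R}
$$
Put $A=(-\partial_2\phi,\partial_1\phi)$, $B=\operatorname{curl}A=\Delta\phi$ and $\Pi=-i\nabla-A$.

Condition (R) is purely local. It says that $A\in L^2_{\rm loc}$ and that the Aharonov–Casher function $e^{-\phi}$ [1] has locally finite kinetic energy.

Call $B$ *regular* if $B\in L^{1+\epsilon}_{\rm loc}$ for some $\epsilon>0$. A regular field has a potential $\phi\in W^{2,1+\epsilon}_{\rm loc}\subset H^1_{\rm loc}\cap C^0$, so (R) holds for both $B$ and $-B$.

The Pauli operators are $H^\pm=\Pi^2\pm\frac g2B$. Let $N(g)=N^-(g)$ be the supremum of the dimensions of the subspaces of $C_c^\infty(\mathbb R^2)$ on which
$$
Q_g[\psi]=\|\Pi\psi\|^2-\frac g2\int B|\psi|^2
$$
is negative definite. The integral is a distributional pairing if necessary. Define $N^+(g)$ in the same way for $H^+$. By complex conjugation, $N^+$ for $B$ equals $N^-$ for $-B$.

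When $Q_g$ is semibounded and closable, $N(g)$ is the dimension of the negative spectral subspace of $H^-$. If $B$ is regular and its positive part tends to zero at infinity, the negative spectrum is discrete and $N(g)$ is the number of negative eigenvalues. For non-decaying fields the negative spectrum may include essential spectrum.

For locally integrable $B$ put
$$
\Phi(r)=\frac1{2\pi}\int_{|x|<r}B,
$$
and let $F=\lim_{r\to\infty}\Phi(r)$ when the limit exists. We write $[F]$ for the integer part.

### 1.2 Previous results

Let $B\neq0$ and $g>2$.

* Bentosela, Cavalcanti, Exner and Zagrebnov [3, Theorem 1] proved $N(g)\ge1+[F]$ for compactly supported $B$ with $F\ge0$. They also proved $N^+(g)\ge1$ if $F=0$.
* Exner, Hirokawa and Ogurisu [5] treated regular fields with $B=O(|x|^{-2-\delta})$. They obtained $N(g)\ge\lceil F\rceil$, which is one state fewer at integer flux. For $F=0$ and $B\in L^2_{\rm loc}$ they obtained bound states for sufficiently weak fields.
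* Weidl [12] found the exact number of eigenvalues created by a weak perturbation of the $g=2$ operator, for bounded compactly supported fields. The asymptotics of such eigenvalues were found by Frank, Morozov and Vugalter [6] for radial compactly supported fields, and by Baur [2] for continuous fields with $B=O(|x|^{-7-\delta})$.

To my knowledge, [3] and [5] give the best previous general lower bounds on $N(g)$. Both use the behaviour at infinity of the functions $z^ke^{-\phi}$, which is not available for general fields.

For $g=2$, Erdős and Vougalter [4] proved the Aharonov–Casher theorem for fields of finite total variation. They also constructed a bounded continuous field with conditionally convergent flux $F>1$ and no zero mode. Rozenblum and Shirokov [11] proved that nonnegative fields of infinite flux have infinitely many zero modes.

### 1.3 New results

Write
$$
\langle f\rangle_t=\frac1{2\pi}\int_0^{2\pi}f(e^{t+i\theta})\,d\theta,\qquad M(t)=\langle\phi\rangle_t .
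$$
For regular fields $M'(t)=\Phi(e^t)$. For $p>0$ define
$$
\nu_p=\#\Big\{k\in\{0,1,2,\dots\}:\ \int_0^\infty e^{p(M(t)-kt)}\,dt=\infty\Big\}.
$$
The set being counted is an initial segment of the nonnegative integers. Adding a harmonic function to $\phi$ is a gauge transformation. It preserves (R), changes $M$ by a constant, and leaves $N(g)$ and $\nu_p$ unchanged.

For $g>2$ put
$$
c_g=\frac{g+\sqrt{g^2-4}}4>\frac12 .
$$

**Theorem 1.** *Assume* (R), $B\ne0$ *and* $g>2$.

*(a) $N(g)\ge\nu_p$ for every $p\in(1/c_g,\,2]$.*

*(b) If $N(g)<\infty$, then $\nu_p=\nu_2$ for all these $p$, and $N(g')=\nu_2$ for all $g'>2$ sufficiently close to $2$.*

**Corollary 2.** *Let $B\ne0$ be any regular field and let $g>2$.*

*(a) $N^-(g)+N^+(g)\ge1$.*

*(b) If $k\ge0$ is an integer and $\limsup_{r\to\infty}(k-\Phi(r))\log r<c_g$, then $N(g)\ge k+1$.*

*(c) If $\Phi(r)\to F\in[0,\infty]$, even conditionally, then $N(g)\ge\lceil F\rceil$. If moreover $F<\infty$ and $\Phi(r)=F+o(1/\log r)$, then $N(g)\ge1+[F]$, and for $F=0$ also $N^+(g)\ge1$.*

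*(d) If $(k-\Phi(r))\log r\to c\in(\frac12,c_g)$ for some integer $k\ge0$, then $N(g)=\infty$.*

Part (c) contains the bounds of [3] and [5] for regular fields. Within the class of [5] it also supplies the missing state at integer flux, and removes the weak-field restriction at zero flux.

The next theorem shows that these results are sharp for each fixed $g$.

**Theorem 3.** *Fix $g>2$.*

*(a) For every integer $F\ge0$ there is a smooth radial integrable field with $F-\Phi(r)=c_g/\log(r/r_0)$ for large $r$, such that $N(g)=F$ and $\nu_{1/c_g}=F+1$. For $F\geq1$ it can be chosen nonnegative. Thus Theorem 1(a) fails at $p=1/c_g$, and Corollary 2(b) fails with "$\le c_g$".*

*(b) For every real $F\ge0$ there is a smooth compactly supported field of flux $F$ with $N(g)=1+[F]$.*

*(c) There is a compactly supported field $0\le B\in L^1$ of flux $1/2$, with $\phi\in H^1_{\rm loc}$, for which $N(g)=0$.*

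By (c), the second condition in (R) cannot be dropped. The theorem of [3] is stated for $B\in L^1$, but its proof uses $e^{-\phi}$ as a trial function. Part (c) shows that some additional local condition is needed there too, when the operator is defined by its form on $C_c^\infty$.

The method also gives a result for $g=2$.

**Theorem 4.** *Assume* (R) *and $B\neq0$. Let $V\ge0$ be continuous and not identically zero. Then the form of $\Pi^2-B-V$ on $C_c^\infty$ has at least $\nu_2$ negative directions. For every nonzero regular field, at least one of $\Pi^2\pm B$ is critical: subtracting any such $V$ destroys its nonnegativity.*

**Method.** We obtain trial functions by duality. If there are too few approximate zero modes, then a certain weighted space of entire functions is nontrivial, and Jensen's formula bounds the flux. Duality for $\bar\partial$ is familiar from Hörmander's $L^2$ method [7]. To reach the sharp constant we add a reverse Jensen inequality on annuli and a Moser-type truncation argument.

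## 2. The energy space

Throughout Sections 2–5 we assume (R) and $B\ne0$. Put
$$
\gamma=g/2,\qquad D=\Pi_1+i\Pi_2,\qquad 
\mathcal H=\{\psi\in L^2_{\rm loc}:\Pi\psi\in L^2\}.
$$
We use the diamagnetic inequality $|\nabla|\psi||\le|\Pi\psi|$ [9, Theorem 7.21]. It shows that each $\psi\in\mathcal H$ lies in $L^s_{\rm loc}$ for all $s<\infty$, and hence in $W^{1,s}_{\rm loc}$ for all $s<2$. By Trudinger's inequality, $e^{\pm\phi}$ have the same two properties. The product rule therefore applies and gives
$$
D\psi=-2i\,e^{-\phi}\,\bar\partial(e^\phi\psi),\qquad\psi\in\mathcal H. \tag{1}
$$
By (R), $e^{-\phi}C_c^\infty\subset\mathcal H$.

The following facts are essentially standard. Part (a) is the local magnetic Hardy inequality of Laptev and Weidl [8, 12]. We include proofs to cover our regularity assumptions.

**Lemma 5.**

*(a) For every disc $U$, $\|\psi\|_{L^2(U)}\le C_U\|\Pi\psi\|$ on $\mathcal H$. Hence $\mathcal H$ is a Hilbert space with norm $\|\Pi\psi\|$.*

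*(b) $C_c^\infty$ is dense in $\mathcal H$.*

*(c) If $\psi\in\mathcal H$, then $\langle|\psi|^2\rangle_t\le C_\psi(1+t)$ for a.e. $t\ge0$.*

*Proof.* (a) Enlarge $U$ so that $B\neq0$ in $U$. Suppose that $\|\psi_j\|_{L^2(U)}=1$ and $\|\Pi\psi_j\|\to0$. Then $|\psi_j|$ is bounded in $H^1(U)\subset L^6(U)$, so $\psi_j$ is bounded in $W^{1,3/2}(U)$. A subsequence converges in $L^2(U)$ to some $\psi$ with $\nabla\psi=iA\psi$.

The modulus $|\psi|$ is then a constant $c>0$. Hence $\psi\in H^1(U)$ and $c^2A=\operatorname{Im}(\bar\psi\nabla\psi)$. Taking the curl in $U$ gives
$$
c^2B=2\operatorname{Im}(\partial_1\bar\psi\,\partial_2\psi)=2\operatorname{Im}(c^2A_1A_2)=0,
$$
a contradiction.

(b) The truncations $\psi_K=\psi\min(1,K/|\psi|)$ satisfy $|\Pi(\psi-\psi_K)|\le2|\Pi\psi|\mathbf 1_{\{|\psi|>K\}}$. So we may assume that $\psi$ is bounded.

In the plane there are compactly supported Lipschitz cutoffs $0\le\eta_j\le1$ with $\eta_j\to1$ pointwise and $\|\nabla\eta_j\|\to0$. So we may also assume that $\psi$ has compact support. Then $\psi\in H^1\cap L^\infty$. A sequence of its mollifications converges in $H^1$ and boundedly a.e., hence in $\mathcal H$.

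(c) In the coordinates $(t,\theta)$ we have $\partial_t|\psi|\in L^2(dt\,d\theta)$. By Cauchy–Schwarz,
$$
\langle|\psi|^2\rangle_t^{1/2}\le\langle|\psi|^2\rangle_0^{1/2}+\sqrt t\,\|\Pi\psi\|.\qquad\square
$$

On $C_c^\infty$ we have $\|D\psi\|^2=\|\Pi\psi\|^2-\int B|\psi|^2$. Hence
$$
Q_g[\psi]=\gamma\|D\psi\|^2-(\gamma-1)\|\Pi\psi\|^2 . \tag{2}
$$
This formula extends $Q_g$ continuously to $\mathcal H$. By Lemma 5(b), $N(g)$ may be computed on $\mathcal H$.

Let $T\ge0$ be the bounded operator on $\mathcal H$ with quadratic form $\|D\psi\|^2$. Then (2) gives
$$
N(g)=\operatorname{rank}\mathbf 1_{[0,\,1-2/g)}(T),\qquad g>2. \tag{3}
$$

We also record a consequence of Jensen's formula. If $h\not\equiv0$ is entire and has at least $j$ zeros, counted with multiplicity, then $\langle\log|h|\rangle_t\ge jt-C$ for $t\ge0$. By convexity of the exponential, for real $f$ integrable on the circle $|z|=e^t$,
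$$
\langle|h|^2e^{2f}\rangle_t\ge c(h)\,e^{2jt+2\langle f\rangle_t},\qquad t\geq 0, \tag{4}
$$
with $c(h)>0$. For $h=z-a$ and $j=1$ we may take $c(h)=1$ for every $a$, because $\langle\log|z-a|\rangle_t=\max(t,\log|a|)$.

## 3. The duality lemma

For an integer $n\ge0$ let
$$
W_n=\Big\{h\text{ entire}:\ \int_{\mathbb C}|h|^2e^{2\phi}(1+|z|)^{-2n-2}<\infty\Big\}.
$$
The area element is $e^{2t}dt\,d\theta$. So by (4), if some nonzero $h\in W_n$ has at least $j$ zeros, then
$$
\int_0^\infty e^{2(M(t)-nt)}e^{2jt}\,dt<\infty . \tag{5}
$$
In particular, $W_n\neq\{0\}$ implies $\nu_2\le n$.

Write $\mathcal C\sigma=\frac1{\pi z}*\sigma$ for the Cauchy transform, so that $\bar\partial\,\mathcal C\sigma=\sigma$.

**Lemma 6.** *Suppose $W_n=\{0\}$. For every disc $U$ and every $\varepsilon>0$ there is an $(n+1)$-dimensional subspace of $\mathcal H$ on which $\|D\psi\|\le\varepsilon\|\psi\|_{L^2(U)}$.*

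*Proof.* Let $a$ be the centre of $U$. Choose $\rho\in C_c^\infty(U)$, radial about $a$, with $\int\rho=1$. Then $\mathcal C\rho=1/(\pi(z-a))$ outside $U$. Put $\ell_j(u)=\int u\,\partial_z^j\rho$, and define
$$
S:C_c^\infty\to L^2\oplus\mathbb C^{n+1},\qquad 
Su=\big(e^{-\phi}\bar\partial u,\ \ell_0(u),\dots,\ell_n(u)\big).
$$

We claim that $S$ has dense range. Suppose that $v\in L^2$ and $b\in\mathbb C^{n+1}$ satisfy
$$
\int ve^{-\phi}\bar\partial u+\sum_{j=0}^nb_j\ell_j(u)=0\qquad\text{for all }u\in C_c^\infty .
$$
Then $\bar\partial(ve^{-\phi})=\sum b_j\partial_z^j\rho$. By Weyl's lemma,
$$
ve^{-\phi}=E+\sum_{j=0}^nb_j\,\partial_z^j\mathcal C\rho
$$
with $E$ entire. Outside $U$, the function $(z-a)^{n+1}ve^{-\phi}$ therefore equals the entire function
$$
h=(z-a)^{n+1}E+\frac1\pi\sum_{j=0}^n(-1)^jj!\,b_j\,(z-a)^{n-j}.
$$
Since $v\in L^2$ and $e^{2\phi}\in L^1_{\rm loc}$, we have $h\in W_n$, so $h=0$. Its Taylor coefficients at $a$ give $b=0$ and $E=0$. Hence $v=0$, and the claim follows.

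Let $e_0,\dots,e_n$ be the standard basis of $\mathbb C^{n+1}$, and let $0<\tau<\frac12$. Choose $u_j$ with $\|Su_j-(0,e_j)\|\le\tau/\sqrt{n+1}$. For $u=\sum\alpha_ju_j$ and $\psi=e^{-\phi}u$, formula (1) gives $\|D\psi\|\le2\tau|\alpha|$. Also
$$
\tfrac12|\alpha|\le\big|(\ell_0(u),\dots,\ell_n(u))\big|\le C\|\psi\|_{L^2(U)},
$$
where $C^2=\sum_j\|e^\phi\partial_z^j\rho\|^2$ does not depend on $\tau$. Thus these $\psi$ form a space of dimension $n+1$, on which $\|D\psi\|\le4C\tau\|\psi\|_{L^2(U)}$. Take $\tau$ small. $\square$

## 4. Proof of Theorem 1 for $p=2$

If $N(g)=\infty$ there is nothing to prove. In this section and the next, assume $N(g)<\infty$ and put
$$
n=\dim\ker(D:\mathcal H\to L^2).
$$
By (3), $n\le N(g)$, and $T$ has no spectrum in some interval $(0,\tau)$ with $\tau>0$. Hence $N(g')=n$ for all $g'>2$ close to $2$, and
$$
\|D\psi\|^2\ge\tau\|\Pi\psi\|^2\qquad\text{for }\psi\perp\ker D\text{ in }\mathcal H. \tag{6}
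$$
In particular $D$ has closed range. Both parts of Theorem 1 follow once we show that
$$
\nu_p=n\qquad\text{for }1/c_g<p\le2 .
$$

**The inequality $\nu_p\ge n$ for $0<p\le2$.** We may assume $n\ge1$. By (1), the elements of $\ker D$ have the form $e^{-\phi}u$ with $u$ entire. Some nonzero element has $u$ vanishing to order at least $n-1$ at the origin. By (4) and Lemma 5(c),
$$
e^{2(n-1)t-2M(t)}\le C(1+t).
$$
So $e^{p(M(t)-(n-1)t)}\ge c(1+t)^{-p/2}$, which is not integrable. Thus $\nu_p\ge n$.

**The inequality $\nu_2\le n$.** Suppose $W_n=\{0\}$. By Lemmas 6 and 5(a), there is an $(n+1)$-dimensional space on which $\|D\psi\|^2\le\frac\tau2\|\Pi\psi\|^2$. It contains a nonzero vector orthogonal to $\ker D$, contradicting (6). Hence $W_n\ne\{0\}$, and $\nu_2\le n$ by (5).

## 5. Proof of Theorem 1 for $p<2$

Put $\beta=p/2$. The condition $1/c_g<p<2$ means that $\gamma-\sqrt{\gamma^2-1}<\beta<1$. Consequently
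$$
s^2-2\gamma s+1\le-\kappa\quad\text{for }\beta\le s\le1,\qquad\text{where }\kappa=2\gamma\beta-\beta^2-1>0. \tag{7}
$$
It remains to show that $\nu_p\le n$, that is,
$$
\int_0^\infty e^{2\beta(M(t)-nt)}\,dt<\infty . \tag{8}
$$

If some nonzero $h\in W_n$ has a zero, then (5) holds with $j=1$. In that case (8) follows from Hölder's inequality, because
$$
e^{2\beta(M-nt)}=\big(e^{2(M-nt)}e^{2t}\big)^\beta e^{-2\beta t}.
$$

So assume that no nonzero element of $W_n$ has a zero. By Section 4 there is a nonzero $h\in W_n$. The function $\log|h|$ is harmonic, and the gauge transformation $\phi\mapsto\phi+\log|h|$ replaces $W_n$ by $h^{-1}W_n$. We may therefore assume that
$$
1\in W_n,\qquad\text{and no nonzero element of }W_n\text{ has a zero.} \tag{9}
$$
Put $\xi=\phi-n\log|z|$ for $z\ne0$. Then
$$
\langle\xi\rangle_t=M(t)-nt,\qquad \int_0^\infty\langle e^{2\xi}\rangle_t\,dt<\infty. \tag{10}
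$$

### Step 1. Growth at infinity

*If $\psi=e^{-\phi}u\in\mathcal H$ and $u$ is holomorphic outside a disc, then $u=O(|z|^{n-1})$ at infinity.*

Let $a_k$ be the Laurent coefficients of $u$. By Cauchy's estimate, Cauchy–Schwarz and Lemma 5(c), for a.e. large $t$,
$$
|a_k|^2e^{2(k-n)t}\le\langle|\psi|e^{\xi}\rangle_t^2\le C(1+t)\langle e^{2\xi}\rangle_t .
$$
Divide by $1+t$ and integrate. By (10), $a_k=0$ for all $k\ge n$. This proves the claim.

Let $\mathcal P$ be the space of polynomials of degree less than $n$, with $\mathcal P=\{0\}$ if $n=0$. The claim gives $\ker D\subset e^{-\phi}\mathcal P$, and the dimensions agree. Thus
$$
\ker D=e^{-\phi}\mathcal P,\qquad z^ne^{-\phi}\notin\mathcal H. \tag{11}
$$

### Step 2. An explicit right inverse of $D$

*Let $\sigma$ have compact support in $\{|z|>1\}$, with $e^{-\xi}\sigma\in L^2$. Then $\psi_\sigma=e^{-\phi}z^n\,\mathcal C\sigma$ belongs to $\mathcal H$, and*
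$$
\|\Pi\psi_\sigma\|\le C\|e^{-\xi}\sigma\|, \tag{12}
$$
*with $C$ independent of $\sigma$.*

Note that $\sigma\in L^1$, since $e^\phi\in L^2_{\rm loc}$.

First, $D:\mathcal H\to L^2$ is onto. Suppose that $v\in L^2$ and $\int vD\psi=0$ for all $\psi\in\mathcal H$. By (1), $E=ve^{-\phi}$ is entire. The function $z^{n+1}E$ lies in $W_n$ and has a zero, so it vanishes identically by (9). Thus the range of $D$ is dense, and it is closed by (6).

Let $\mathcal H_0$ consist of those $\psi\in\mathcal H$ for which $e^\phi\psi$ is orthogonal to $\mathcal P$ in $L^2(\{|z|<1\})$. By Lemma 5(a) and (11), this is a closed complement of $\ker D$. Hence $D:\mathcal H_0\to L^2$ has a bounded inverse.

Let $\psi=e^{-\phi}u\in\mathcal H_0$ solve $D\psi=-2ie^{-\phi}z^n\sigma$. By (1), the function $u-z^n\mathcal C\sigma$ is entire. By Step 1 it is $O(|z|^{n-1})$, so it lies in $\mathcal P$.

It is also orthogonal to $\mathcal P$ on the unit disc. Indeed, this holds for $u$ by definition, while $z^n\mathcal C\sigma$ is holomorphic there and vanishes to order at least $n$ at $0$. So $u=z^n\mathcal C\sigma$, and (12) follows.

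### Step 3. A reverse Jensen inequality

*There is a constant $C$ such that, for all integers $j\ge1$,*
$$
\int_j^{j+1}e^{2\langle\xi\rangle_t}\,dt\ \cdot\int_{j+1}^{j+2}\langle e^{-2\xi}\rangle_t\,dt\le C. \tag{13}
$$

All constants in this step are independent of $j$. Put $\Omega_j=\{e^j<|z|<e^{j+1}\}$ and $R=e^{j+1}$. Let $a$ be the barycentre of the measure $e^{2\xi}\mathbf 1_{\Omega_j}dx$, so that $|a|\le R$. Define
$$
\sigma=\overline{(z-a)}\,e^{2\xi}\mathbf 1_{\Omega_j},\qquad 
\tilde\sigma=(z-a)\sigma\ge0,\qquad 
I=\int\tilde\sigma=\int_{\Omega_j}|z-a|^2e^{2\xi}.
$$
Then
$$
\int\sigma=0,\qquad\|e^{-\xi}\sigma\|=\sqrt I,\qquad\|e^{-\xi}\tilde\sigma\|\le2R\sqrt I .
$$

Since $\int\sigma=0$, we have $\mathcal C\tilde\sigma=(z-a)\mathcal C\sigma$. Thus $\psi_{\tilde\sigma}=(z-a)\psi_\sigma$, and
$$
\Pi_1\psi_{\tilde\sigma}=(z-a)\Pi_1\psi_\sigma-i\psi_\sigma .
$$
On $\Omega_{j+1}$ we have $|z-a|\le4R$. Applying (12) to $\sigma$ and to $\tilde\sigma$ gives
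$$
\|\psi_\sigma\|_{L^2(\Omega_{j+1})}\le CR\sqrt I. \tag{14}
$$

For a lower bound, recall that $\operatorname{Re}\frac1{1-\omega}\ge\frac12$ for $|\omega|<1$. So for $z\in\Omega_{j+1}$,
$$
|\mathcal C\tilde\sigma(z)|\ge\frac1{\pi|z|}\int\tilde\sigma(\zeta)\operatorname{Re}\frac1{1-\zeta/z}\,d^2\zeta\ge\frac I{2\pi|z|}.
$$
Hence $|\psi_\sigma|\ge cIR^{-2}e^{-\xi}$ on $\Omega_{j+1}$. Combining this with (14),
$$
\frac I{R^4}\cdot\frac1{R^2}\int_{\Omega_{j+1}}e^{-2\xi}\le C .
$$
Finally, (4) with $h=z-a$ gives $I\ge cR^4\int_j^{j+1}e^{2\langle\xi\rangle_t}dt$. This proves (13).

Now put
$$
J_j=\int_j^{j+1}\langle e^{-2\beta\xi}\rangle_t\,dt\in(0,\infty).
$$
Raise (13) to the power $\beta<1$ and apply Hölder's inequality to both factors. This gives
$$
\int_j^{j+1}e^{2\beta\langle\xi\rangle_t}\,dt\le\frac C{J_{j+1}} .
$$
So (8) follows from the next step.

### Step 4. The series $\sum_j1/J_j$ converges

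There is an integer $j_0\ge1$ such that $Q_g\ge0$ on all elements of $\mathcal H$ with compact support in $\{|z|\ge e^{j_0}\}$. Otherwise there would be infinitely many functions of negative energy with disjoint supports, contradicting $N(g)<\infty$.

Let $f$ be real with compact support in this region, with $f\in H^1$ and $f\nabla\xi\in L^2$. For $\psi=e^{in\theta}f$ we have
$$
|\Pi\psi|^2=|\nabla f|^2+f^2|\nabla\xi|^2,\qquad|D\psi|^2=|\nabla f+f\nabla\xi|^2 . \tag{15}
$$
Thus (2) gives
$$
0\le\int|\nabla f|^2+2\gamma f\,\nabla f\cdot\nabla\xi+f^2|\nabla\xi|^2. \tag{16}
$$

For $L\ge1$ put $G=\min(e^{-\xi},Le^{-\beta\xi})$. Then $\nabla G=-sG\nabla\xi$ a.e., where the function $s$ takes values in $\{\beta,1\}$. Let $\eta$ be real and Lipschitz with compact support in $\{|z|\ge e^{j_0}\}$. By (R) we may take $f=G\eta$ in (16), and we obtain
$$
0\le\int G^2\Big(|\nabla\eta|^2+2(\gamma-s)\,\eta\nabla\eta\cdot\nabla\xi+(s^2-2\gamma s+1)\,\eta^2|\nabla\xi|^2\Big).
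$$
The middle term in the bracket is at most $\frac\kappa2\eta^2|\nabla\xi|^2+\frac{2\gamma^2}\kappa|\nabla\eta|^2$. Using (7), we get
$$
\int G^2\eta^2|\nabla\xi|^2\le C\int G^2|\nabla\eta|^2, \tag{17}
$$
with $C$ independent of $L$ and $\eta$.

Suppose that $\sum1/J_j=\infty$. For an integer $K>j_0+1$, choose $K'$ with
$$
\Sigma:=\sum_{j=K}^{K'}\frac1{J_j}\ge K .
$$
We use the cutoff from the Nash-Williams recurrence criterion [10]. Let $\eta$ be the continuous piecewise linear function of $t=\log|z|$ which

* vanishes for $t\le j_0$ and rises to $1$ on $[j_0,j_0+1]$;
* equals $1$ on $[j_0+1,K]$;
* has slope $-1/(\Sigma J_j)$ on $[j,j+1]$ for $K\le j\le K'$;
* vanishes for $t\ge K'+1$.

On the right side of (17), use $G\le e^{-\xi}$ for $t\le j_0+1$ and $G\le Le^{-\beta\xi}$ for $t\ge K$. This gives
$$
\int_{j_0+1<\log|z|<K}G^2|\nabla\xi|^2\le C\int_{j_0}^{j_0+1}\langle e^{-2\xi}\rangle_t\,dt+\frac{CL^2}\Sigma .
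$$
Let $K\to\infty$ and then $L\to\infty$. By monotone convergence,
$$
\int_{\log|z|>j_0+1}e^{-2\xi}|\nabla\xi|^2<\infty .
$$
By the pointwise identity (15) near infinity, and by (R) on bounded sets, the function $z^ne^{-\phi}=e^{in\theta}e^{-\xi}$ belongs to $\mathcal H$. This contradicts (11).

Hence (8) holds, and Theorem 1 is proved. $\square$

## 6. Proofs of Corollary 2 and Theorem 4

**Proof of Corollary 2.**

(a) Replacing $B$ by $-B$ replaces $M$ by $-M$. Since $e^{2M}+e^{-2M}\ge2$, at least one of the fields $\pm B$ has $\nu_2\ge1$. Apply Theorem 1(a).

(b) Choose $c\in(\frac12,c_g)$ larger than the upper limit. Then $M'(t)\ge k-c/t$ for large $t$. With $p=1/c\in(1/c_g,2)$, we get $e^{p(M(t)-kt)}\ge c'/t$ for large $t$, where $c'>0$. So $\nu_p\ge k+1$.

(c) Apply (b) to each integer $0\le k<F$, for which the upper limit is $-\infty$. Under the stronger hypothesis, (b) also applies to $k=F$ when $F$ is an integer. When $F=0$ it applies to $-B$ as well.

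(d) Here $M(t)-kt=-(c+o(1))\log t$. Since $2c>1$, we have $\nu_2\le k$. On the other hand, $\nu_p\ge k+1$ for $1/c_g<p<1/c$. By Theorem 1(b), $N(g)$ cannot be finite. $\square$

**Proof of Theorem 4.** Choose a disc $U$ and $v_0>0$ with $V\ge v_0\mathbf 1_U$. If $k<\nu_2$, then $W_k=\{0\}$ by (5). By Lemma 6, the form
$$
\|D\psi\|^2-v_0\|\psi\|^2_{L^2(U)}
$$
is negative definite on a $(k+1)$-dimensional subspace of $\mathcal H$. By Lemma 5(a,b), this subspace can be chosen in $C_c^\infty$. This proves the first claim.

The second claim follows because one of $\pm B$ has $\nu_2\ge1$. $\square$

## 7. Sharpness: proof of Theorem 3

A radial field is described by $w(t)=\Phi(e^t)$, through $B=r^{-2}w'(\log r)$. We consider smooth functions $w$ with $w(-\infty)=0$ that are square integrable near $-\infty$ and monotone there.

**Lemma 7.** *Let $0<\delta\le1/(8c_g)$, and let $Z\subset\mathbb Z$ be finite. Assume the following.*

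*(i) For each $m\in Z$ there is an interval $I_m$ of length at most $1$ on which $|w-m|\le\delta$ and $0\le w'\le4\delta$.*

*(ii) Outside these intervals, $c_gw'\le\operatorname{dist}(w,\mathbb Z)^2$.*

*Then $N(g)\le\#Z$.*

*Proof.* For $\psi=\sum_m f_m(t)e^{im\theta}\in C_c^\infty$ we have $Q_g[\psi]=2\pi\sum_m q_m[f_m]$, where
$$
q_m[f]=\int_{\mathbb R}|f'|^2+\big((w-m)^2-\gamma w'\big)|f|^2\,dt .
$$
Put $b=1/(2c_g)=\gamma-\sqrt{\gamma^2-1}\in(0,1)$. Then $\gamma-b=c_g(1-b^2)$. With $y=f'+b(w-m)f$, integration by parts gives
$$
q_m[f]=\int|y|^2+(1-b^2)\int\big((w-m)^2-c_gw'\big)|f|^2 . \tag{18}
$$
There is no boundary term. Indeed, as $t\to-\infty$ we have $w\to0$, the coefficient $f_0$ stays bounded, and $f_m\to0$ for $m\ne0$.

Since $\delta<\frac14$, on an interval $I_{m'}$ with $m'\ne m$ we have $c_gw'\le\frac12<(w-m)^2$. Together with (ii), this shows that the last integrand in (18) can be negative only if $m\in Z$ and $t\in I_m$.

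Let $m\in Z$, and suppose that $f$ vanishes at the left endpoint of $I_m$. Solving $f'+b(w-m)f=y$ on $I_m$ gives
$$
\sup_{I_m}|f|^2\le e^{2\delta}\int_{I_m}|y|^2\le2\int|y|^2 .
$$
Since $w'\geq0$ on $I_m$ and $\int_{I_m}w'\le2\delta$, we obtain
$$
c_g\int_{I_m}w'|f|^2\le4\delta c_g\int|y|^2\le\int|y|^2 .
$$
So $q_m[f]\ge0$. Thus $Q_g\ge0$ on a subspace of codimension at most $\#Z$. $\square$

The hypotheses of Lemma 7 allow $w$ to make the following moves.

1. Stay constant, or decrease at any speed.
2. Increase at speed at most $\delta^2/c_g$ while at distance at least $\delta$ from $\mathbb Z$.
3. Once for each $m\in Z$, move upwards through all or part of $[m-\delta,m+\delta]$ in unit time, at speed at most $4\delta$.
4. Follow a curve $w=m-c_g/(t-t_0)$ while $|w-m|\le\frac12$. Here equality holds in (ii).

In the constructions below the moves can be joined smoothly. Move 3 needs an average speed of at most $2\delta$, which leaves room to match the neighbouring pieces. Where moves 2 and 4 meet, we interpolate the speed, as a function of $w$, between $\delta^2/c_g$ and $(w-m)^2/c_g$.

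**Proof of (a).** Start with $w=0$ for $t\le0$, so that $B$ is smooth.

If $F\ge1$, take $Z=\{0,\dots,F-1\}$. Alternate moves 3 and 2 until $w=F-\frac12$. Then pass to move 4 with $m=F$, and stay on that curve forever. Here $w'\ge0$, so $B\ge0$.

If $F=0$, take $Z=\emptyset$. Decrease $w$ to $-\frac12$, and then approach $0$ by moves 2 and 4.

In both cases $B$ is integrable, and $F-\Phi(r)=c_g/\log(r/r_0)$ for large $r$. Lemma 7 gives $N(g)\le F$, and Corollary 2(c) gives equality. Finally, $M(t)-Ft=-c_g\log t+O(1)$, so $\nu_{1/c_g}=F+1$.

**Proof of (b).** Take $Z=\{0,\dots,[F]\}$. If $F$ is not an integer, also take $\delta<\operatorname{dist}(F,\mathbb Z)$. Start with $w=0$ for $t\le0$.

If $F>0$, alternate moves 3 and 2 until $w=F$, and then keep $w$ constant. If $F=0$, decrease $w$ to $-\delta$, return to $0$ by move 3, and stay there.

The field is smooth, nonzero and compactly supported. Lemma 7 and Corollary 2(c) give $N(g)=1+[F]$.

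**Proof of (c).** Take $Z=\emptyset$. Let $w=c_g/|t|$ for $t\le-4c_g$, which is move 4 with $m=0$. Then pass to move 2, increase $w$ to $\frac12$, and keep it constant afterwards.

The field is nonnegative, integrable and compactly supported, and its flux is $\frac12$. Also
$$
\int_{|z|<1}|A|^2=2\pi\int_{-\infty}^0w^2\,dt<\infty ,
$$
so $\phi\in H^1_{\rm loc}$. Lemma 7 gives $N(g)=0$.

Near the origin $e^{-\phi}$ is a multiple of $|\log r|^{c_g}$, which is not in $H^1_{\rm loc}$ because $c_g>\frac12$. So only the second condition in (R) fails. $\square$

## References

[1] Y. Aharonov, A. Casher, Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field, *Phys. Rev. A* 19 (1979), 2461–2462.

[2] M. Baur, Weak coupling asymptotics for the Pauli operator in two dimensions, arXiv:2409.17787.

[3] F. Bentosela, R. M. Cavalcanti, P. Exner, V. A. Zagrebnov, Anomalous electron trapping by localized magnetic fields, *J. Phys. A* 32 (1999), 3029–3039; arXiv:math-ph/9903030.

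[4] L. Erdős, V. Vougalter, Pauli operator and Aharonov–Casher theorem for measure valued magnetic fields, *Comm. Math. Phys.* 225 (2002), 399–421.

[5] P. Exner, M. Hirokawa, O. Ogurisu, Anomalous Pauli electron states for magnetic fields with tails, arXiv:math-ph/9909011.

[6] R. L. Frank, S. Morozov, S. Vugalter, Weakly coupled bound states of Pauli operators, arXiv:0903.5333.

[7] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, North-Holland, 1973.

[8] A. Laptev, T. Weidl, Hardy inequalities for magnetic Dirichlet forms, *Oper. Theory Adv. Appl.* 108 (1999), 299–305.

[9] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[10] C. St. J. A. Nash-Williams, Random walk and electric currents in networks, *Proc. Cambridge Philos. Soc.* 55 (1959), 181–194.

[11] G. Rozenblum, N. Shirokov, Infiniteness of zero modes for the Pauli operator with singular magnetic field, *J. Funct. Anal.* 233 (2006), 135–172.

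[12] T. Weidl, Remarks on virtual bound states for semi-bounded operators, *Comm. Partial Differential Equations* 24 (1999), 25–60.
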